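\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\Gamma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill$\square$\par\smallskip}
\title{\bf\boldmath An elliptic hypergeometric transformation of type $D_5$\\ with arbitrarily many spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptic hypergeometric integral for $Spin(10)$, with $N$ vector and $k$ half-spin factors, is transformed into an integral for $SU(N+2k-7)\times Sp(2k-2)$. The formula holds for every $k$. It is the equality of superconformal indices predicted by the 1997 duality of Berkooz, Cho, Kraus and Strassler, which heads the family of dualities behind the Ito--Noumi integral of type $G_2$. The main tool is a quadratic transformation, valid in every rank, that writes an integral with a symmetric square as a sum of four integrals with an exterior square.
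\end{abstract}

\section{Introduction}
Let $0<|p|,|q|<1$. We fix square roots of $p$ and $q$, and put $P=pq$, $\rho=p^{1/2}q^{1/2}$ and $\kappa=(p;p)_\infty(q;q)_\infty$. The elliptic gamma function and the theta function are
$$
\G(x)=\frac{(P/x;p,q)_\infty}{(x;p,q)_\infty},\qquad (x;p,q)_\infty=\prod_{i,j\ge0}(1-p^iq^jx),\qquad \theta(x;p)=(x;p)_\infty(p/x;p)_\infty .
$$
The function $\G$ is symmetric in $p$ and $q$. With $\Omega=(\pm1,\pm p^{1/2},\pm q^{1/2},\pm\rho)$ it satisfies
\begin{equation}\label{gam}
\G(qx)=\theta(x;p)\G(x),\qquad \G(x)\G(P/x)=1,\qquad \G(x^2)=\prod_{\omega\in\Omega}\G(\omega x).
\end{equation}

Long products will be written by means of lists. For lists $a=(a_i)$ and $b=(b_j)$ of nonzero numbers, $ab$ is the list of all $a_ib_j$, $a/b$ is the list of all $a_i/b_j$, and $a^\pm=a\cup a^{-1}$. We write $a_J=\prod_{i\in J}a_i$, and $\la a\ra$ for the product of all entries. The list of the $a_J$ with $\#J=r$ is $\Lambda^ra$, and the list of the $a_ia_j$ with $i\le j$ is $S^2a$. Finally, $\G(a)=\prod_i\G(a_i)$. We use the integrals
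\begin{align*}
\int_{A(n,\Delta)}F\,d\xi&=\frac{\kappa^{n-1}}{n!}\oint\frac{F(\xi)}{\prod_{i\ne j}\G(\xi_i/\xi_j)}
&&\text{over } \la\xi\ra=\Delta,\ |\xi_1|=\dots=|\xi_n|,\\
\int_{C(l)}F\,dw&=\frac{\kappa^{l}}{2^ll!}\oint\frac{F(w)}{\prod_i\G(w_i^{\pm2})\prod_{i<j}\G(w_i^{\pm}w_j^{\pm})}
&&\text{over } |w_1|=\dots=|w_l|=1,\\
\int_{Spin(10)}F\,dz&=\frac{\kappa^{5}}{2^45!}\oint\frac{F(z,\delta)}{\prod_{i<j}\G(z_i^{\pm}z_j^{\pm})}
&&\text{over } |z_1|=\dots=|z_5|=1,\ \delta^2=\la z\ra,
\end{align*}
where $\oint$ is the mean over the torus indicated.

In this notation Spiridonov's elliptic beta integral \cite{Sp} reads $\int_{C(1)}\G(aw^\pm)dw=\G(\Lambda^2a)$, for six parameters with $|a_i|<1$ and $\la a\ra=P$. Rains \cite{Ra} extended it to transformations between integrals of types $A$ and $C$ of different ranks. Dolan and Osborn \cite{DO} identified these with the equalities of superconformal indices predicted by Seiberg duality. The following formula of Ito and Noumi \cite{IN}, an elliptic version of an integral of Gustafson \cite{Gu}, goes beyond the classical groups.

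\begin{prop}[Ito--Noumi]
For five parameters with $|a_i|<1$ and $\la a\ra^2=P$,
$$
\frac{\kappa^2}{12}\oint\frac{\G(ax^\pm)}{\prod_{i<j}\G(x_i^\pm x_j^\pm)}=\frac{\G(S^2a)\G(\Lambda^3a)\G(\Lambda^4a)}{\G(a)},
$$
where the mean is over $|x_1|=|x_2|=|x_3|=1$, $x_1x_2x_3=1$.
\end{prop}

Physically this is the confining case of Pouliot's duality between $G_2$ and a unitary group with a symmetric tensor \cite{Po}. Dualities of the same kind were found for spin groups up to $Spin(10)$ with one spinor \cite{PS,Ka}. Berkooz, Cho, Kraus and Strassler \cite{BCKS} then proposed a dual for $Spin(10)$ with any number of spinors and vectors, and explained that it generalizes all the earlier ones. Spiridonov and Vartanov \cite[Section 5]{SV} stated index identities of this family as conjectures. There has been recent progress on other families of dualities \cite{HRW}, but we know of no published proof for this one with a general number of spinors. We give one here.

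Fix $t^{1/2}$, and let
$$
\tau_j=(t^{(j-1)/2},t^{(j-3)/2},\dots,t^{(1-j)/2}),\qquad \mathsf S=\big(z_J/\delta:\ J\subset\{1,\dots,5\},\ \#J\text{ even}\big).
$$
Thus $\tau_j$ has $j$ entries, and $\mathsf S$ lists the sixteen weights of a half-spin representation.

\begin{thm}\label{main}
Let $k,N\ge1$ be integers with $n=N+2k-7\ge2$, and let $\epsilon=\pm1$. Suppose that $a=(a_1,\dots,a_N)$ and $b$ satisfy $|a_i|<1$, $|P|<|b|^2<1$ and the balancing condition
$$
\la a\ra\,b^{2k}=\epsilon\rho^{\,n-1},
$$
and that $|t|$ is sufficiently close to $1$. Then
\begin{equation}\label{maineq}
\int_{Spin(10)}\G(az^\pm)\,\G(b\tau_k\mathsf S)\,dz
=\G(S^2a)\,\G(b^2\tau_{2k-1}a)\int_{C(k-1)}\G(b^2\tau_{2k-2}w^\pm)\,\mathsf K(w)\,dw,
\end{equation}
where
\begin{equation}\label{inner}
\mathsf K(w)=\int_{A(n,\,\epsilon\rho b^{2k-2})}\G(S^2x)\,\G(\rho b^{-2}\tau_{2k-1}x)\,\G\Big(\frac{\rho}{ax}\Big)\,\G\Big(\frac{\rho\tau_2w^\pm}{x}\Big)\,dx .
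\end{equation}
If the torus in \eqref{inner} does not separate the poles, $\mathsf K(w)$ is defined by analytic continuation, as specified in Section~\ref{s2}.
\end{thm}

\noindent{\bf Remark 1.} The seven gamma factors on the right of \eqref{maineq} and \eqref{inner} are, in order, the fields $m,n,t,s,\bar q,q,q'$ of \cite{BCKS}. The magnetic theory displays only an $SU(2)$ subgroup of the group $SU(k)$ that rotates the spinors. This is why the spinor parameters form a geometric progression, and \eqref{maineq} contains every fugacity visible on both sides. We make no claim about other spinor parameters.

\smallskip\noindent{\bf Remark 2.} For $k=1$ the $w$-integral is absent, and \eqref{maineq} is the identity for the duality of \cite{PS,Ka}. For $k=2$, $N=5$ both integrals on the right are beta integrals. They give $49$ gamma factors, one for each composite field in \cite[Table 2]{BCKS}.

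\medskip
The proof rests on an auxiliary integral $\Phi$ of type $A$ with an exterior square. It appears twice, with its two sets of variables exchanged. By the last formula of \eqref{gam}, a symmetric square is an exterior square together with eight special parameters. Rains's transformations then express \eqref{inner} as a fivefold integral of a specialized $\Phi$. Our quadratic transformation, Theorem~\ref{quad}, writes this function as a sum of four unspecialized $\Phi$'s. The $w$-integral of each of the four is a product, by a beta integral with two exterior squares (Proposition~\ref{two}). These products are the spinor factors.

Several of the devices are borrowed. Replacing an exterior square by an integral of type $C$ is Gustafson's double integral method \cite{Gu}, known in physics as deconfinement \cite{Be,Su}; see also the Bailey lemmas of \cite{SW}. The duplication formula was used for orthogonal groups in \cite{DO}, and for symmetric tensors in three dimensions in \cite{AMR}. The hidden symmetry in Proposition~\ref{sym} is known from compactifications of $D$-type conformal matter; see \cite{NNR}, \cite[Appendix C.3]{Lag} and the references there. We include its proof. The cancellation of poles by antisymmetry follows \cite{Ra}, and the use of difference equations and pinched contours is in the spirit of \cite{IN}. We have not found Theorem~\ref{quad} or Proposition~\ref{two} in the literature.

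Section~\ref{s2} recalls Rains's transformations, the only integral identities we assume, and treats analytic continuation. Section~\ref{s3} introduces $\Phi$, and Section~\ref{s4} determines its poles and growth. The quadratic transformation is proved in Section~\ref{s5} and the beta integral in Section~\ref{s6}. Section~\ref{s7} completes the proof of Theorem~\ref{main}.

\section{Rains's transformations and analytic continuation}\label{s2}
We put
$$
\theta(x)=\theta(x;p),\qquad (x)_\nu=\frac{\G(q^\nu x)}{\G(x)},\qquad \cP=\{p^{-i}q^{-j}:i,j\ge0\},\qquad [x]=\frac{\log|x|}{\log|P|}.
$$
An inequality for a list applies to each entry. The parameters of an integral are {\em admissible} if every gamma factor of the integrand $F$ has argument of modulus $<1$ on the torus. This is a convex condition on the numbers $[x]$. All our functions are meromorphic in $p^{1/2},q^{1/2}$ jointly with the other parameters, so we assume that $p$ and $q$ are multiplicatively independent.

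\begin{prop}[{Rains \cite[Theorems 3.1, 4.1]{Ra}}]
Suppose that the parameters are admissible on both sides. If $\#T=2l+2j+4$ and $\la T\ra=P^{j+1}$, then
\begin{equation}\label{RC}
\int_{C(l)}\G(Tw^\pm)\,dw=\G(\Lambda^2T)\int_{C(j)}\G(\rho z^\pm/T)\,dz .
\end{equation}
If $\#U=\#V=n+n'$ and $\la U\ra\la V\ra=P^{n'}$, then
\begin{equation}\label{RA}
\int_{A(n,\Delta)}\G(U\xi)\G(V/\xi)\,d\xi=\G(UV)\int_{A(n',\Delta\la U\ra)}\G(\eta/U)\,\G(P/V\eta)\,d\eta .
\end{equation}
\end{prop}
Here $\int_{C(0)}=1$, and an expression such as $P/V\eta$ means $P/(V\eta)$. For $n\ge2$ and arbitrary lists $U,V$ we consider
$$
K_n(U;V;\Delta)=\int_{A(n,\Delta)}\G(\Lambda^2\xi)\,\G(U\xi)\,\G(V/\xi)\,d\xi .
$$

\begin{lem}\label{cont}
The integral $K_n$ continues from admissible parameters to a meromorphic function of $U,V,\Delta$. Its poles lie on hypersurfaces $\chi\in\cP$, where $\chi$ is of one of the following types.
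\begin{itemize}
\item[$(0)$] $\chi=uv$ or $vv'$, with $u\in U$ and $v,v'\in V$.
\item[$(-)$] $\chi=v_1\cdots v_n/\Delta$, with $v_i\in V$ not necessarily distinct.
\item[$(+)$] $\chi$ is $\Delta^c$, $c\ge1$, times a monomial in $U,V$ with nonnegative exponents. It involves at most $n/2$ entries of $V$. If it involves $n$ distinct entries $u_1,\dots,u_n$ of $U$, then $\chi=\Delta u_1\cdots u_n$.
\end{itemize}
\end{lem}
\proof
Write $\xi=\Delta^{1/n}\zeta$. The integrand is $H/\prod_jF_j$, where $H$ is holomorphic in all variables, $F_j=(X_j;p,q)_\infty$, and $X_j$ runs through $\Lambda^2\xi$, $U\xi$ and $V/\xi$. The weight of $X_j$ in $\zeta$ is one of $\varepsilon_i+\varepsilon_{i'}$, $\varepsilon_i$, $-\varepsilon_i$, taken modulo $(1,\dots,1)$. Call a set $C$ of indices a {\em circuit} if it is minimal such that some product $\chi=\prod_{j\in C}X_j^{c_j}$, with positive integers $c_j$, is independent of $\zeta$. Take the $c_j$ coprime and put
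$$
G_C=\prod_{(\alpha_j,\beta_j)_{j\in C}}\Big(1-\chi\prod_{j\in C}(p^{\alpha_j}q^{\beta_j})^{c_j}\Big),\qquad \alpha_j,\beta_j\ge0 .
$$
Each factor lies in the ideal generated by the functions $1-p^{\alpha_j}q^{\beta_j}X_j$, $j\in C$. Near any point only finitely many of these functions vanish. On multiplying out, each term contains, for some $j$, all the vanishing factors of $F_j$. Hence $G_C$ lies in the ideal $(F_j)_{j\in C}$ locally, and so globally by Cartan's Theorem B.

It follows that $G_C$ times the integral is a sum of integrals with fewer denominators, and we repeat. When no circuit remains, the remaining weights lie in an open half-space. The integral is then holomorphic everywhere, because the torus can be translated so that all remaining $|X_j|<1$. This gives the continuation, with poles among the zeros of the $G_C$.

A circuit has at most $n$ elements, and its weights add up in $\mathbb Z^n$ to $c(1,\dots,1)$. If $c<0$, it contains every $-\varepsilon_i$ and has type $(-)$. If it contains $\{\varepsilon_i,-\varepsilon_i\}$ or $\{\varepsilon_i+\varepsilon_{i'},-\varepsilon_i,-\varepsilon_{i'}\}$, it has type $(0)$; this always happens when $c=0$. Otherwise $c>0$, and each $-\varepsilon_i$ in $C$ needs its own weight $\varepsilon_i+\varepsilon_{i'}$. This gives type $(+)$.
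\qed

A {\em pinch point} is a point $x$ with $x_i=v_ip^{\alpha_i}q^{\beta_i}$, where $v_i\in V$ and $\alpha_i,\beta_i\ge0$. Let $R(x)$ be the value at $\xi=x$ of $\prod_i(1-x_i/\xi_i)$ times the full integrand of $K_n$, including the factors from the measure.

\begin{lem}\label{res}
Along a hypersurface of type $(-)$, the polar part of $K_n$ is that of
$$
\sum_x\frac{R(x)}{1-\la x\ra/\Delta},
$$
summed over the pinch points with $\la x\ra=\Delta$ on the hypersurface. The same holds along $\Delta u_1\cdots u_n\in\cP$ after the substitution $\xi\to1/\xi$, with pinch points $1/x_i=u_ip^{\alpha_i}q^{\beta_i}$.
\end{lem}
\proof
Take $|U|<1$, $|V|<R_2<1$ and a small $R_1$. On $R_1<|\xi_i|<R_2$ the only poles of the integrand are simple ones, at $\xi_i=vp^\alpha q^\beta$. Subtracting principal parts in each variable writes it as a finite sum of terms
$$
H_{S,x}(\xi_i:i\notin S)\prod_{i\in S}(1-x_i/\xi_i)^{-1},\qquad S\subset\{1,\dots,n\},
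$$
with $H_{S,x}$ holomorphic. For $S=\{1,\dots,n\}$ the integral of such a term is $R(x)/(1-\la x\ra/\Delta)$. For other $S$, Laurent expansion and Cauchy's estimates show that the integral is holomorphic for $R_1R_2^{n-1}<|\Delta|<R_2^n$. As $R_1$ is arbitrary, the first claim holds on an open part of the hypersurface, and hence on all of it. For the second, take $|U|$ so large and $|V|$ so small that the other factors are holomorphic on the corresponding region.
\qed

We shall work in the families
\begin{equation}\label{fam}
K_n(u;\rho y^\pm\cup V_0;\Delta),\qquad \#u=f+4,\quad \#y=g\le f,\quad \#V_0=n+f-2g\ge1,\quad \Delta\la u\ra\la V_0\ra=P^{f-g+1},
\end{equation}
with $f\ge1$. They contain admissible points (see the proof of Lemma~\ref{chain}), so $K_n$ restricts to a meromorphic function on each. By \eqref{gam}, the integral \eqref{inner} is the member of \eqref{fam} with
\begin{equation}\label{spec}
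u=\rho b^{-2}\tau_{2k-1}\cup\Omega,\qquad y=t^{1/2}w^\pm,\qquad V_0=\rho/a,\qquad \Delta=\epsilon\rho b^{2k-2}.
\end{equation}
We define $\mathsf K(w)$ as the value of this meromorphic function at \eqref{spec}. Section~\ref{s7} shows that the value is finite for generic $a,b,t$. Then \eqref{maineq} shows that its right-hand side extends holomorphically to the remaining parameters.

\section{\boldmath The integral $\Phi$ and its $q$-difference equation}\label{s3}
Let $f,r\ge1$, $\#u=f+4$, $\#y=f$ and $\#e=r$. We define
\begin{equation}\label{Phi}
\Phi_r(u;y;\Delta)=\G(P/ue)\,\G(P/\Lambda^2e)\,K_{f+r}(u;\rho y^\pm\cup e;\Delta),\qquad \Delta\la u\ra\la e\ra=P .
\end{equation}
It will turn out that this does not depend on the choice of $e$.

\begin{lem}\label{chain}
In \eqref{fam}, split $u=u'\cup u''$ and put $j=f-g$. Let $r'\ge1$ with $n+\#u'+r'$ even. Assume either
\begin{itemize}
\item[\rm(a)] $j=0$ and $\#u''\le1$, or
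\item[\rm(b)] $j>0$, $u'=\emptyset$ and $r'\le2$.
\end{itemize}
Let $h$ be a list with $\#h=r'$ and $\Delta\la u'\ra\la h\ra=P$. On a nonempty open set of parameters,
\begin{multline}\label{chaineq}
K_n(u;\rho y^\pm\cup V_0;\Delta)=\G(uV_0)\G(\Lambda^2V_0)\G(\rho u''y^\pm)\\
\times\int_{C(j)}\G(\rho z^\pm/V_0)\G(\rho z^\pm/u')\,\Phi_{r'}\big(u'\cup1/u'';\,z\cup y;\,\Delta\la u''\ra\big)\,dz,
\end{multline}
where $\Phi_{r'}$ is formed with $e=h$.
\end{lem}
\proof
Put $2l+4=n+\#u'+r'$. By the case $j=0$ of \eqref{RC},
$$
\G(\Lambda^2\xi)\G(u'\xi)=\frac{\G(P/h\xi)}{\G(\Lambda^2(u'\cup h))}\int_{C(l)}\G\big((\xi\cup u'\cup h)w^\pm\big)\,dw .
$$
Insert this in $K_n$, and apply \eqref{RA} to the $\xi$-integral, with $U=w^\pm\cup u''$, $V=\rho y^\pm\cup V_0\cup P/h$ and $n'=f+r'$. In the factor $\G(UV)$ we have $\G(\rho y^\pm w^\pm)=1$, and $\G(Pw^\pm/h)$ cancels $\G(hw^\pm)$. The $w$-integral is now of the form \eqref{RC} with $T=u'\cup V_0\cup\eta$. Transform it to $C(j)$. The resulting factor $\G(V_0\eta)$ cancels $\G(P/V_0\eta)$, and what remains is \eqref{chaineq}.

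Put $\sigma=[\Delta]/n$ and $\sigma'=[\Delta\la u''\ra]/(f+r')$. All the integrals above are admissible, and their order can be exchanged, provided that
\begin{gather*}
0<\sigma,\sigma'<\tfrac12-|[y]|,\qquad [u']>0,\qquad -\sigma<[u'']<\sigma',\\
\sigma'<[h]<1-\sigma,\qquad \sigma<[V_0]<1-\sigma',
\end{gather*}
and also $[V_0]<\frac12$ in case (b). Take $[y]=0$ and $\sigma>0$ small, and let the entries of $h$, and those of $V_0$, have equal moduli. In case (a) take $[u']=\sigma$ and $[u'']=0$. In case (b) take $[u]=X/(f+4)$, where
\begin{equation}\label{X}
\max\{0,\ (f-n)/2+1\}<X<\min\{j+1,\ (f+r')/2\}.
\end{equation}
This interval is nonempty because $\#V_0\ge1$ and $n+r'>2$. The inequalities then hold.
\qed

Case (a) gives the following identities of meromorphic functions.

\begin{prop}\label{sym}
The function $\Phi_r$ is independent of $e$, and depends on $r$ only modulo $2$. Moreover,
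\begin{equation}\label{refl}
\Phi_r(u_1,u_2,\dots;y;\Delta)=\G(\rho u_1y^\pm)\,\Phi_{r+1}(u_1^{-1},u_2,\dots;y;\Delta u_1).
\end{equation}
\end{prop}
We call \eqref{refl} the {\em reflection} of $u_1$. It preserves $\Delta^2\la u\ra$. Let $T_i$ denote the shift $u_i\to qu_i$ at fixed $\Delta$ and $y$.

\begin{prop}\label{qde}
For any set $I$ of $f+1$ indices,
\begin{equation}\label{rec}
\Phi_r=\sum_{i\in I}\frac{\theta(\Delta^2\la u\ra u_I/u_i)}{\prod_{J}\theta(\Delta u_J)\prod_{k\in I\setminus i}\theta(u_i/u_k)}\;T_i\Phi_r ,
\end{equation}
where $J$ runs over the four sets with $J\supset I$ and $\#J\equiv f+r \pmod 2$. Under $\Delta\to p\Delta$, the $i$th coefficient is multiplied by $u_i^2/p$.
\end{prop}
\proof
Let $r=1$ and $\varphi(x)=\prod_{k=1}^{f+1}\theta(x\xi_k)$. Theta interpolation at the points $u_i$, $i\in I$, gives
$$
\varphi(x)=\sum_{i\in I}\varphi(u_i)\frac{\theta(\Delta xu_I/u_i)}{\theta(\Delta u_I)}\prod_{k\in I\setminus i}\frac{\theta(x/u_k)}{\theta(u_i/u_k)} .
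$$
Put $x=q/e$ and integrate against the integrand of $K_{f+1}(u;\rho y^\pm\cup e/q;\Delta)$. The factor $(-e/q)^{f+1}\Delta^{-1}\varphi(q/e)$ restores $e$, and $\varphi(u_i)$ effects $T_i$. The prefactor in \eqref{Phi} contributes $\prod_{k\ne i}\theta(P/eu_k)^{-1}$, where $P/e=\Delta\la u\ra$. Now \eqref{rec} follows from $\theta(px)=-\theta(x)/x$. For even $r$, first reflect one $u_k$ with $k\notin I$. The last assertion is read off from \eqref{rec}.
\qed

\section{\boldmath Poles and growth of $\Phi$}\label{s4}
Let $n=f+r$, and fix $u$, $y$ and $e_1,\dots,e_{r-1}$. Let $\cF(\xi)$ be the full integrand of \eqref{Phi}, including its prefactor. We regard it as a function on $(\mathbb C^*)^n$ by putting $\Delta=\la\xi\ra$ and solving the balancing condition for $e_r$. From now on $R(x)$ also includes the prefactor. For $\alpha\in\mathbb Z^n$ we write $|\alpha|=\sum\alpha_i$.

\begin{lem}\label{ell}
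For $\alpha,\beta\in\mathbb Z^n$,
\begin{equation}\label{cross}
\cF(p^\alpha q^\beta\xi)\,\cF(\xi)=P^{2|\alpha||\beta|}\,\cF(p^\alpha\xi)\,\cF(q^\beta\xi).
\end{equation}
If $|\beta|=0$, then $\cF(q^\beta\xi)/\cF(\xi)$ is unchanged when any one of the $\xi_i,u_i,y_i$ is multiplied by $p$.
\end{lem}
\proof
Since $1/\G(x)=\G(P/x)$, the function $\cF$ is a constant times a product of factors $\G(X)$ with monomials $X$. We have
$$
\G(p^iq^jX)\G(X)=(-p^{i/2}q^{j/2}X/\rho)^{-ij}\,\G(p^iX)\G(q^jX).
$$
For variables $s,s'$ put $Q(s,s')=\prod_X(-X/\rho)^{\deg_sX\cdot\deg_{s'}X}$. The sums $\sum_X\deg_sX\deg_{s'}X\deg_{s''}X$, which govern the powers of $p$ and $q$, are the degrees of $Q$. So it suffices to show that $Q(\xi_i,\xi_j)=P^{-2}$, and that $Q(u_k,\xi_i)$ and $Q(y_k,\xi_i)$ do not depend on $i$.

For $i\ne j$, the exterior square, the measure, the factor $\G(e_r/\xi)$ and the prefactor give respectively
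$$
Q(\xi_i,\xi_j)=\frac{\xi_i\xi_j}{\rho}\cdot\frac1P\cdot\frac{(e_r/\rho)^{n+2}}{\Delta\xi_i\xi_j}\cdot\frac{(\rho/e_r)^{n+3}}{\la u\ra e_1\cdots e_{r-1}}=P^{-2}.
$$
For $i=j$ the factors with $u$, $y$ and $e_1,\dots,e_{r-1}$ contribute as well, and
$$
Q(\xi_i,\xi_i)=\frac{\xi_i^{n-2}\Delta}{\rho^{n-1}}\cdot P^{n-1}\cdot\frac{(e_r/\rho)^{n+3}}{\Delta\xi_i^3}\cdot\frac{(\rho/e_r)^{n+3}}{\la u\ra e_1\cdots e_{r-1}}\cdot\frac{\la u\ra e_1\cdots e_{r-1}\,\xi_i^{5-n}}{\rho^{n+3}}=P^{-2}.
$$
In both cases the number of signs is even. In $Q(u_k,\xi_i)$, the factor $\xi_i$ from $u_k\xi_i$ cancels the extra factor $\xi_i^{-1}$ from $e_r/\xi_i$. Finally, $Q(y_k,\xi_i)=y_k^{-2}$.
\qed

Put $B=\rho^{f+2}/\Delta^2\la u\ra$. For a sign vector $\varsigma\in\{\pm1\}^f$, write $y^\varsigma=\prod y_i^{\varsigma_i}$.

\begin{prop}\label{poles}
The poles of $\Phi_r(u;y;\Delta)$ lie on the hypersurfaces
\begin{itemize}
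\item[\rm(i)] $\rho u_iy_j^{\pm1}\in\cP$ and $Py_i^{\pm1}y_j^{\pm1}\in\cP$,
\item[\rm(ii)] $\Delta u_J\in\cP$, with $\#J\equiv f+r\pmod2$,
\item[\rm(iii)] $By^\varsigma\in\cP$.
\end{itemize}
The poles {\rm(ii)} and {\rm(iii)} are at most simple. With sums over $\alpha,\beta\in\mathbb Z_{\ge0}^n$ such that $|\alpha|=\mu$ and $|\beta|=\nu$, we have
\begin{align}
(1-B\la y\ra p^\mu q^\nu)\,\Phi_r&=n!\sum_{\alpha,\beta}R\big(p^\alpha q^\beta(\rho y_1,\dots,\rho y_f,e_1,\dots,e_r)\big)&&(r\ge f+2),\label{res3}\\
(1-\Delta\la u\ra p^\mu q^\nu)\,\Phi_4&=n!\sum_{\alpha,\beta}R\big(p^{-\alpha}q^{-\beta}(u_1^{-1},\dots,u_n^{-1})\big),&&\label{res2}
\end{align}
each on the hypersurface where the first factor on its left vanishes.
\end{prop}
\proof
By Proposition~\ref{sym} we may take $r\ge f+2$, and discard every hypersurface that moves when $e$ varies with $\la e\ra$ fixed. This removes the poles of the prefactor. It also removes the hypersurfaces of types $(0)$ and $(+)$ that involve $e$, since they cannot involve all $r$ of its entries. What is left of type $(0)$ is (i).

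On each remaining hypersurface, some monomial in $\Delta,u,y$ of positive degree in $\Delta$ is constant. The constant has modulus $\ge1$ for type $(+)$, and modulus $<1$ for type $(-)$. So these two types have no common component.

{\em Type $(-)$.} By Lemma~\ref{res} the pole is at most simple, and its residue is a sum of terms $R(x)$. If $x$ uses both $\rho y_i$ and $\rho/y_i$, then $R(x)=0$, because $\G(\Lambda^2x)$ contains a zero $\G(Pp^\alpha q^\beta)$.

Suppose that $x$ uses the same entry $v$ in two positions $i,j$, and take the first such pair. If $\beta_i=\beta_j$, then $R(x)=0$, because the measure contains $\theta(\xi_i/\xi_j;p)$. Otherwise let $x'=q^{\beta'}x$ be obtained by exchanging $\beta_i$ and $\beta_j$. The symmetric function $\cF$ has a simple zero along $\xi_j/\xi_i=q^{\beta_j-\beta_i}$. The map $\xi\mapsto q^{\beta'}\xi$, followed by the transposition $(ij)$, is a reflection that fixes this hypersurface. Hence $\cF(q^{\beta'}\xi)/\cF(\xi)=-1$ on it. By Lemma~\ref{ell} the same holds on all its $p$-translates. One of them contains $x$, so $R(x')=-R(x)$.

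The only terms left use every $e_i$, and one member of each pair $\rho y_i^{\pm1}$, exactly once. This gives (iii) and \eqref{res3}.

{\em Type $(+)$.} Consider a polar component on which a primitive monomial $\chi=\Delta^cu^my^{m'}$, $c>0$, equals a constant $\chi_0$ with $|\chi_0|\ge1$. Reflection of $u_i$ replaces $m_i$ by $c-m_i$, so we may assume that all $m_i>0$. By \eqref{rec}, either the component is a zero of some $\theta(\Delta u_J)$, or one of the hypersurfaces $\chi=q^{m_i}\chi_0$ is also polar.

Such a step cannot reach (iii). Indeed, there $\chi=\Delta^2\la u\ra y^{-\varsigma}$, $m_i=1$ and $|\chi|\le|\rho|^{f+2}<|q|$. Hence the new constant again has modulus $\ge1$, and after finitely many steps we arrive at a zero of some $\theta(\Delta u_J)$. As all $m_i>0$, this forces $\chi=\Delta\la u\ra$, $r$ even and $\chi_0\in\cP$. At most one of the numbers $q^i\chi_0$ lies in $p^{\mathbb Z}$, so the same recursion shows that the pole is at most simple. Undoing the reflections gives (ii).

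Finally let $r=4$, so that $n=\#u$, and use $u,y,e$ as coordinates. The hypersurface in \eqref{res2} is $\la e\ra=\text{const}$. A monomial of Lemma~\ref{cont} that is constant on it has type $(+)$ and involves every $u_i$, so it is $\Delta\la u\ra$. Thus Lemma~\ref{res} gives \eqref{res2}.
\qed

For a meromorphic function $F$ on $\mathbb C^*$, let $m(R,F)$ be the mean of $\log^+|F|$ over the circle of radius $R$. Put $G(x)=\theta(x;p)^2\theta(x;q)^2$.

\begin{prop}\label{growth}
Fix $u$ such that $u_iu_k^{\pm1}\notin p^{\mathbb Z}q^{\mathbb Z}$ for $i\ne k$, and let $y$ be generic. As a function of $\Delta$, the product $G\Phi_r$ satisfies $m(R,G\Phi_r)=O(|\log R|)$ as $R\to0$ and as $R\to\infty$.
\end{prop}
\proof
Fix $I$ as in Proposition~\ref{qde}. For $\sigma\in\{0,1\}^I$ put $\Phi^\sigma(\Delta)=\Phi_r(q^\sigma u;y;\Delta)$. Reflect the $u_i$ with $\sigma_i=1$, apply \eqref{rec}, and reflect back. This expresses $\Phi^\sigma(\Delta)$ through the $\Phi^{\sigma+\varepsilon_i}(\Delta)$ with $\sigma_i=0$ and the $\Phi^{\sigma-\varepsilon_i}(q\Delta)$ with $\sigma_i=1$. Under $\Delta\to p\Delta$ their coefficients are multiplied by $u_i^2/p$ and $1/pq^2u_i^2$ respectively. Iteration gives
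$$
\Phi^0(q^{-l}\Delta)=\sum_\sigma C_{l,\sigma}(\Delta)\Phi^\sigma(\Delta),\qquad C_{l,\sigma}(p\Delta)=P^{-2l}\prod_{i\in I}(u_i^2/p)^{\sigma_i}\,C_{l,\sigma}(\Delta).
$$
The quotient $G(q^{-l}\Delta)/G(\Delta)$ is multiplied by $P^{2l}$ under $\Delta\to p\Delta$. Hence any $2^{f+1}+1$ of the functions $(G\Phi_r)(q^{-l}\Delta)$ are linearly dependent over the field of $p$-elliptic functions.

Such a relation can be solved for either of its extreme terms, and $m(R,\cdot)$ is bounded for an elliptic function. So the mean of $\log^+$ of the maximum of a fixed number of consecutive shifts of $|G\Phi_r|$ grows by at most a constant when $R$ is multiplied by $|q|^{\pm1}$.
\qed

We can now continue case (b) of Lemma~\ref{chain}.

\begin{prop}\label{bailey}
In the family \eqref{fam} with $g<f$,
\begin{equation}\label{baileyeq}
K_n(u;\rho y^\pm\cup V_0;\Delta)=\G(uV_0)\G(\Lambda^2V_0)\int_{C(f-g)}\G(\rho z^\pm/V_0)\G(\rho z^\pm/u)\,\Phi_{n+f}(u;z\cup y;\Delta)\,dz
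\end{equation}
as meromorphic functions on the domain
$$
|[u]|<\tfrac12,\qquad |[y]|<\tfrac12,\qquad [V_0]<\tfrac12,\qquad [B]>\textstyle\sum_i|[y_i]| .
$$
The formula remains valid if two entries of $u$ are $\rho$ and $-\rho$.
\end{prop}
\proof
Reflecting all the $u_i$ in \eqref{chaineq} gives \eqref{baileyeq} near the points chosen in \eqref{X}. These points lie in the domain, since $[B]=f/2+1-X-2n\sigma>0$. The domain is connected. By Proposition~\ref{poles}, no pole that depends on $z$ meets the unit torus there. So both sides are meromorphic and agree.

If $c=\rho/u_i$ is near $\pm1$, move the circles slightly outward, past the poles $z_j=1/c$. Each residue contains the factor $\G(c^2)/\G(c^{\pm2})=1/\G(c^{-2})$, which is holomorphic and vanishes at $c=\pm1$. Hence the right-hand side is meromorphic near such points. At $c=\pm1$ it is given by the same integral, the poles at $z_j=\pm1$ being cancelled by the measure.
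\qed

\section{A quadratic transformation}\label{s5}
Let $L\ge5$, $\#z=L$ and $\#\gamma=L-4$. Put
$$
\widehat\Phi_r(z;\gamma;\Delta)=\G(\rho\gamma/z)\,\Phi_r(z;\gamma;\Delta).
$$
By \eqref{refl},
\begin{equation}\label{hatrefl}
\widehat\Phi_r(z_1,z_2,\dots;\gamma;\Delta)=\widehat\Phi_{r+1}(z_1^{-1},z_2,\dots;\gamma;\Delta z_1).
\end{equation}

\begin{thm}\label{quad}
If $b^2d^2\la\gamma\ra=\rho^{L-2}$, then for every $r$
\begin{equation}\label{quadeq}
\Phi_r(\gamma\cup\Omega;\,z;\,d)=\frac12\sum_{r'=1,2}\ \sum_{\Delta^2\la z\ra=b^2}\widehat\Phi_{r'}(z;\gamma;\Delta).
\end{equation}
\end{thm}
The left-hand side is an integral with the symmetric square $\G(\Lambda^2\xi)\G(\Omega\xi)=\G(S^2\xi)$.

\smallskip
\proof
We may take $r\ge L+2$. Let $D$ be the difference of the two sides, with $z,\gamma,b$ as variables and $d$ proportional to $1/b$. It is invariant under permutations and inversions of the $z_i$. Since $\la\Omega\ra=P^2$, the left-hand side has $B=b^2$. By Proposition~\ref{poles}, the possible poles of $D$ are as follows.
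\begin{itemize}
\item[(A)] Simple poles on $b^2z^\varsigma\in\cP$.
\item[(B)] Poles on $Pz_i^{\pm1}z_j^{\pm1}\in\cP$, and on hypersurfaces that fix a single $z_i$.
\item[(C)] Poles on hypersurfaces that involve $\gamma$. For fixed generic $z,\gamma$, these occur only for bounded $|b|$.
\end{itemize}
We first show that the poles (A) are absent. By symmetry it is enough to consider $H_{\mu,\nu}:\ b^2\la z\ra p^\mu q^\nu=1$. Let $\mathsf L_{\mu,\nu}$ and $\mathsf R_{\mu,\nu}$ be the values on $H_{\mu,\nu}$ of $1-b^2\la z\ra p^\mu q^\nu$ times the left and right sides of \eqref{quadeq}.

The residue $\mathsf L_{\mu,\nu}$ is given by \eqref{res3}. The residue $\mathsf R_{\mu,\nu}$ vanishes unless $\mu$ and $\nu$ are even. If they are even, exactly one of the four terms can be singular, and $\mathsf R_{\mu,\nu}$ is $\G(\rho\gamma/z)$ times \eqref{res2} at level $(\mu/2,\nu/2)$. Here the factor $\frac12$ is cancelled by $1-X^2\sim2(1-X)$.

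\smallskip
{\em Step 1: the case $\mu=0$.} Put $\Pi=\kappa^{-1}\G(\rho\gamma z)\G(\Lambda^2z^{-1})$ and $x=(\rho z_1,\dots,\rho z_L,e_1,\dots,e_r)$. Using \eqref{gam} and $\lim_{X\to1}(1-X)\G(X)=\kappa^{-1}$, the two residue formulas become
\begin{align}
\frac{\mathsf L_{0,\nu}}{\Pi}&=\sum_{|\beta|=\nu}\frac{\prod_{i<j}(x_ix_j)_{\beta_i+\beta_j}\prod_i(x_i^2)_{2\beta_i}\prod_{i,l}(\gamma_lx_i)_{\beta_i}}{\prod_i\prod_{j\le L}(x_ix_j)_{\beta_i}\prod_{i,j}(q^{-\beta_j}x_i/x_j)_{\beta_i}},\label{Lsum}\\
\frac{\mathsf R_{0,\nu}}{\Pi}&=\G(P/\Lambda^2e')\sum_{|\beta|=\nu/2}\frac{\prod_i\prod_{v\in\rho\gamma^\pm\cup e'}(vz_i)_{\beta_i}}{\prod_{i<j}(q^{-\beta_i-\beta_j}/z_iz_j)_{\beta_i+\beta_j}\prod_{i,j}(q^{-\beta_j}z_i/z_j)_{\beta_i}},\label{Rsum}
\end{align}
where $\#e'=4$ and $\la e'\ra=Pq^{\nu/2}$. For $\nu=0$ both equal $1$. We prove by induction on $\nu$ that their difference $\Theta$ vanishes.

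Replace $(z_1,z_2)$ by $(\lambda z_1,z_2/\lambda)$, which leaves $b,d,e,e'$ fixed. By Lemma~\ref{ell}, the quotient of two terms of the same sum is $p$-elliptic in $\lambda$. Consider the term of each sum in which $\beta$ is concentrated on the last index. Up to factors free of $\lambda$, these two terms are
$$
\prod_{j=1,2}\frac1{(e_r/\rho z_j)_\nu}\qquad\text{and}\qquad\prod_{j=1,2}\frac1{(q^{-\nu/2}/z_Lz_j)_{\nu/2}\,(z_L/z_j)_{\nu/2}} .
$$
Both are multiplied by $(pz_1/z_2)^\nu$ under $(z_1,z_2)\to(pz_1,z_2/p)$. Therefore
\begin{equation}\label{qp}
\Theta(p\lambda)=(C\lambda^2)^\nu\,\Theta(\lambda),
\end{equation}
where $C$ is independent of $\lambda$.

We claim that $\Theta$ has no poles in $\lambda$. In \eqref{Lsum} the denominators $(x_i^2)_{\beta_i}$ cancel against the numerator. Denominators that involve $e$ give no poles, because $\Theta$ is independent of the choice of $e$. So a pole must lie on $z_iz_j^{\pm1}=p^lq^s$ with $i\ne j$. By \eqref{qp} we may change $l$ at will, keeping its parity in the case of $z_1/z_2$. At a generic point of this locus in $H_{0,\nu}$, the function $\Theta$ is regular if $\Pi$ is finite and nonzero and no other polar hypersurface of $D$ passes through the point. We choose $l$ as follows.
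\begin{itemize}
\item For $z_i/z_j=p^lq^s$, take $ls\le0$. No other hypersurface (A)--(C) passes through the point.
\item For $z_iz_j=p^lq^s$ with $s\ge0$, take $l=-1$. Again none passes through it.
\item For $z_iz_j=p^lq^s$ with $s<0$, take $l=0$. The only other candidate is $b^2\la z\ra/z_i^2z_j^2=q^{-(\nu+2s)}$. Either it is not of type (A), or it is the image of $H_{0,\nu+2s}$ under the inversion of $z_i$ and $z_j$. In the latter case it is not polar, by the induction hypothesis.
\end{itemize}
In each case $\Pi$ is finite and nonzero, which proves the claim. For $\nu>0$, a holomorphic function on $\mathbb C^*$ that satisfies \eqref{qp} is zero, since otherwise its Laurent series would diverge. Hence $\mathsf L_{0,\nu}=\mathsf R_{0,\nu}$. By the symmetry in $p$ and $q$, also $\mathsf L_{\mu,0}=\mathsf R_{\mu,0}$.

\smallskip
{\em Step 2: general $\mu$ and $\nu$.} Suppose that $\nu$ is odd. Fix $\alpha$ in \eqref{res3} and consider the sum over $\beta$. By Lemma~\ref{ell}, the ratios of its terms do not change if we multiply $\xi$ by $p^{-\alpha}$ and $\gamma_1$ by $p^\mu$. This operation preserves $e$ and carries the pinch points to those of $H_{0,\nu}$. So the sum over $\beta$ vanishes by Step 1, and $\mathsf L_{\mu,\nu}=0=\mathsf R_{\mu,\nu}$. The case of odd $\mu$ is symmetric.

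For even levels, fix $z$ and $\gamma$, and let $x^0$ be the pinch point of $H_{0,0}$. On passing to $H_{2\mu,2\nu}$, we multiply $d$ by $p^\mu q^\nu$ and divide $b$ and $e_r$ by it. The pinch points in \eqref{res3} are then $p^{\alpha-\mu\varepsilon_n}q^{\beta-\nu\varepsilon_n}x^0$ with $|\alpha|=2\mu$ and $|\beta|=2\nu$. Multiply \eqref{cross} by $\prod_i(1-x_i/\xi_i)^2$, where $x=(\rho z,e)$, let $\xi\to x^0$, and sum. We obtain
$$
\mathsf L_{2\mu,2\nu}\,\mathsf L_{0,0}=P^{2\mu\nu}\,\mathsf L_{2\mu,0}\,\mathsf L_{0,2\nu}.
$$
Applied to \eqref{res2}, the same argument gives this relation for $\mathsf R$. By Step 1, $\mathsf L_{\mu,\nu}=\mathsf R_{\mu,\nu}$ for all $\mu,\nu$.

\smallskip
{\em Step 3: growth.} Fix generic $z$ and $\gamma$. We have shown that $D$ is holomorphic in $b$ for large $|b|$. Proposition~\ref{growth} applies to all five terms of $D$, since the entries of $\Omega$ are distinct elements of order at most $2$ modulo $p^{\mathbb Z}q^{\mathbb Z}$. For any constant $c$, quasi-periodicity gives $m(R,G(b)/G(cb^{\pm1}))=O(\log R)$. Hence $m(R,GD)=O(\log R)$ as $R\to\infty$.

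On the other hand, by Jensen's formula the mean of $\log|G|$ on $|b|=R$ grows like a positive multiple of $(\log R)^2$. If $D\ne0$, the mean of $\log|D|$ is a convex function of $\log R$ for large $R$, so it is bounded below by a linear function. This contradicts the bound on $m(R,GD)$. Thus $D=0$.
\qed

\section{A beta integral with two exterior squares}\label{s6}
For $n\ge2$, $\#u=5$ and $\Delta^2t^{n-2}\la u\ra c=\rho$, put
$$
E_n(u,c,\Delta)=\int_{A(n,\Delta)}\G(\Lambda^2\xi)\G(t\Lambda^2\xi)\G(u\xi)\prod_{i=0}^{n-2}\G(\rho ct^i/\xi)\prod_{i=1}^{n-2}\G(\rho/ct^i\xi)\,d\xi .
$$

\begin{prop}\label{two}
For admissible parameters,
\begin{equation}\label{twoeq}
E_n(u,c,\Delta)=\prod_{i=0}^{n-2}\G(\rho ct^iu)\prod_{\#J\equiv n\ (\mathrm{mod}\ 2)}\ \prod_{i=0}^{(n-\#J)/2}\G(\Delta t^iu_J),
\end{equation}
where $J\subset\{1,\dots,5\}$, and the inner product is empty if $\#J>n$.
\end{prop}
\proof
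For $n=2$ this is $\G(\Delta)\G(t\Delta)$ times Spiridonov's integral. Let $n\ge3$. By analyticity it suffices to work near $|t|=1$ and $[u]=[\Delta]/n=\sigma$, with $\sigma>0$ small. All the integrals below are admissible there.

Let $u'=\emptyset$ if $n$ is odd and $u'=(u_5)$ if $n$ is even. Let $u''$ consist of the entries of $u$ other than $u_1$ and those of $u'$. Put $j=\#u'$, $s=t^{1/2}$ and $l=(n+j-3)/2$, and
$$
y=(ct,\dots,ct^{n-2}),\qquad e_1=\rho c,\qquad e_2=\Delta\la u'\ra t^{(n-j-1)/2},\qquad e_3=u_1e_1e_2 .
$$
By \eqref{RC},
$$
\G(t\Lambda^2\xi)\G(u'\xi)=\G(e_2/\xi)\G(te_2/u')\int_{C(l)}\G\big((s\xi\cup u'/s\cup P/se_2)w^\pm\big)\,dw .
$$
Insert this in $E_n$. With $U=u_1\cup u''\cup sw^\pm$, the $\xi$-integral is $K_n(U;\rho y^\pm\cup e_1\cup e_2;\Delta)$, which is a multiple of $\Phi_2$. By \eqref{refl} it equals
$$
\G(Ue_1)\G(Ue_2)\G(e_1e_2)\G(\rho u_1y^\pm)\,\G(P/e_3\tilde U)\,K_{n-1}(\tilde U;\rho y^\pm\cup e_3;\Delta u_1),
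$$
where the tilde inverts $u_1$.

The factor $\G(se_2w^\pm)$ cancels $\G(Pw^\pm/se_2)$. The $w$-integral then has the $2l+4$ parameters $s\xi\cup u'/s\cup se_1\cup P/se_3$, with $\xi$ now of length $n-1$. Their product is $P$, so \eqref{RC} evaluates it. Among the resulting factors, $\G(P\xi/e_3)$ cancels $\G(e_3/\xi)$, and $\G(te_1\xi)$ cancels $\G(\rho/ct\xi)$. Collecting the rest gives
$$
\frac{E_n(u,c,\Delta)}{E_{n-1}(\tilde u,ct,\Delta u_1)}=\G(\rho cu)\G(\rho u_1y^\pm)\cdot\G(e_2u'')\G(te_2/u')\G(P/e_3u'')\G(Pu'/te_3).
$$
Since $P/e_3=\Delta\la u''\ra t^l$, the last four factors together equal
$$
\prod_{J\subset\{2,3,4,5\},\ \#J\equiv n}\G(\Delta t^{(n-\#J)/2}u_J).
$$
The right-hand side of \eqref{twoeq} satisfies the same recursion.
\qed

\begin{prop}\label{wint}
Let $m\ge0$, $\#z=5$, $\gamma=\rho b^{-2}\tau_{2m+1}$ and $\Delta=bt^{-m/2}/\delta$, where $\delta^2=\la z\ra$. If $|P|<|b|^2<1$, and $|t|$ and the $|z_i|$ are close to $1$, then
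\begin{equation}\label{winteq}
\int_{C(m)}\G(b^2\tau_{2m}w^\pm)\,\widehat\Phi_1(z\cup t^{1/2}w^\pm;\gamma;\Delta)\,dw=\G(\rho\gamma z^\pm)\,\G(b\tau_{m+1}\mathsf S).
\end{equation}
\end{prop}
\proof
In this domain, every monomial of Proposition~\ref{poles} that depends on $w$ has modulus $<1$. Each of the other monomials either depends on $b$ or has modulus $<1$. So the left-hand side is meromorphic, and we may take $[b]>0$ small. Then all the integrals below are admissible.

Put $s=t^{1/2}$, $c=\rho b^{-2}t^{-m}$ and $e=P/\Delta\la z\ra t^m$. Write $\widehat\Phi_1$ as an integral over $A(2m+2,\Delta)$. By \eqref{gam},
$$
\G(b^2\tau_{2m}w^\pm)\,\G(\rho\gamma w^\pm/s)=\G(\rho cw^\pm/s).
$$
Hence the $w$-integral has the $2m+4$ parameters $s\xi\cup\rho c/s\cup P/se$, whose product is $P$. By \eqref{RC} its value is
$$
\G(t\Lambda^2\xi)\,\G(\rho c\xi)\,\G(P\xi/e)\big/\G(\Delta t^{m+1}).
$$
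The second and third factors cancel $\G(\rho/c\xi)$ and $\G(e/\xi)$. So the left-hand side of \eqref{winteq} equals
$$
\frac{\G(\rho\gamma/z)\,\G(\Delta t^m\Lambda^4z)}{\G(\Delta t^{m+1})}\,E_{2m+2}(z,c,\Delta).
$$
By \eqref{twoeq} this is $\G(\rho\gamma z^\pm)\prod_{\#J\text{ even}}\prod_{i=0}^m\G(\Delta t^iz_J)$, as required.
\qed

\section{Proof of Theorem \ref{main}}\label{s7}
Put $m=k-1$, $\gamma=\rho b^{-2}\tau_{2m+1}$ and $d=\epsilon\rho b^{2m}$. The parameters \eqref{spec} belong to the family \eqref{fam} with $f=2m+5$ and $g=2m$. The balancing condition there is exactly $\la a\ra b^{2k}=\epsilon\rho^{n-1}$. Moreover $b^2d^2\la\gamma\ra=\rho^{2m+3}$, so that $B=b^2$.

The hypotheses of Theorem~\ref{main} therefore place \eqref{spec} in the range of Proposition~\ref{bailey}. The only poles of $\Phi$ that can occur there for $z,w$ on the unit tori are $d\,u_J\in\cP$. Each monomial $d\,u_J$ either depends on $b$ or has modulus $<1$, so these poles are avoided for generic parameters.

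By \eqref{gam}, the prefactor in \eqref{baileyeq} is the inverse of $\G(S^2a)\G(b^2\tau_{2k-1}a)$. Also $\G(\rho z^\pm/\Omega)=\prod_i\G(z_i^{\pm2})$, which cancels the long roots of $C(5)$. Thus
\begin{multline*}
\G(S^2a)\,\G(b^2\tau_{2k-1}a)\,\mathsf K(w)\\
=\frac{\kappa^5}{2^55!}\oint\frac{\G(az^\pm)\,\G(\rho z^\pm/\gamma)}{\prod_{i<j}\G(z_i^\pm z_j^\pm)}\;\Phi_{n+f}(\gamma\cup\Omega;\,z\cup t^{1/2}w^\pm;\,d).
\end{multline*}
In particular, $\mathsf K(w)$ is holomorphic near the unit torus.

Apply Theorem~\ref{quad} with $L=2m+5$, multiply by $\G(b^2\tau_{2m}w^\pm)$, and integrate over $w$. By \eqref{hatrefl}, the two terms with $r'=2$ arise from those with $r'=1$ by $z_1\to z_1^{-1}$, so they contribute equally to the $z$-integral. The two terms with $r'=1$ correspond to the two values of $\delta$, and Proposition~\ref{wint} evaluates their $w$-integrals. Since $\G(\rho z^\pm/\gamma)\G(\rho\gamma z^\pm)=1$, the right-hand side of \eqref{maineq} equals
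$$
\frac{\kappa^5}{2^55!}\oint\frac{\G(az^\pm)}{\prod_{i<j}\G(z_i^\pm z_j^\pm)}\sum_{\delta^2=\la z\ra}\G(b\tau_k\mathsf S)=\int_{Spin(10)}\G(az^\pm)\,\G(b\tau_k\mathsf S)\,dz .
$$
This proves Theorem~\ref{main}.\qed

\end{document}
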